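\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\vr}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of concentration for the spinorial Yamabe equation on product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sire and Xu constructed solutions of the spinorial Yamabe equation on a product of closed spin manifolds which concentrate as one factor is dilated, and they determined the limiting profile and volume. We give a short proof of their theorem. The solutions minimize a quotient of Ammann's type, and a single rescaling at a maximum point identifies the limit. No min-max theory, Lyapunov--Schmidt reduction or concentration-compactness is needed, and the Euclidean ground state is obtained as a by-product.
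\end{abstract}

\tableofcontents

\section{Introduction and statement of the problem}

Every conformal class on a closed manifold contains a metric of constant scalar curvature, by the work of Yamabe, Trudinger, Aubin and Schoen (see \cite{LP}). Products in which one factor is much larger than the other are the classical examples where there are many such metrics \cite{Schoen}.

On a closed spin manifold $(N,g)$ of dimension $n$, the corresponding equation for the Dirac operator is
\begin{equation}\label{SY}
D^N_g\phi=|\phi|^{n^*-2}\phi,\qquad n^*=\frac{2n}{n-1}.
\end{equation}
It arises when the first positive Dirac eigenvalue is minimized among conformal metrics of unit volume \cite{Ammann}. A solution may have zeros, so $|\phi|^{4/(n-1)}g$ is only a \emph{generalized metric} in the sense of \cite[Section 3]{Ammann}. This means that it has the form $f^2g$ with $0\le f\in L^\infty$; its volume is $\int f^n\,d\vol_g$.

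Sire and Xu \cite{SX} studied \eqref{SY} on $N=M_1\times M_2$ with the metrics $g_\ell=\ell^2g^{(1)}\oplus g^{(2)}$. We keep their hypotheses. The factors are closed connected spin manifolds of dimensions $m_1\ge2$ and $m_2\ge1$, where $m_1$ is even or both dimensions are odd. The second factor carries a spinor $\varphi_\lm$ with $D^{M_2}\varphi_\lm=\lm\varphi_\lm$, $\lm>0$, and $|\varphi_\lm|\equiv1$. In the notation of Section \ref{sec:setting}, the spinor $\Psi\otimes\varphi_\lm$ solves \eqref{SY} exactly when
\begin{equation}\label{reduced}
\tilde D_{\ell^2g^{(1)}}\Psi+\lm\om\Psi=|\Psi|_{\ell^2g^{(1)}}^{n^*-2}\Psi\quad\text{on }M_1 .
\end{equation}
Spinors for conformal metrics are identified as in \cite[Section 2]{Ammann}, so that the length of $\Psi$ in the fixed metric is $|\Psi|_{g^{(1)}}=\ell^{(m_1-1)/2}|\Psi|_{\ell^2g^{(1)}}$.

Our purpose is to reprove the main theorem of \cite{SX}. Its precise form, which allows a conformal factor on $M_1$ and describes the profile, is Theorem \ref{precise} below.

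\begin{Thm}\label{main}
For every $\ell>0$, Eq.~\eqref{reduced} has a non-trivial $C^1$ solution $\Psi_\ell$, and these solutions have the following properties.
\begin{itemize}
\item[$(1)$] Let $\xi_\ell$ be a maximum point of the length of $\Psi_\ell$. Then $|\Psi_\ell(\xi_\ell)|_{g^{(1)}}\to\infty$ as $\ell\to\infty$. Every sequence $\ell\to\infty$ has a subsequence along which $\xi_\ell\to\xi_0\in M_1$ and $|\Psi_\ell|_{g^{(1)}}\to0$ uniformly on compact subsets of $M_1\setminus\{\xi_0\}$.
\item[$(2)$] The generalized metrics $g_{\ell,\lm}=|\Psi_\ell\otimes\varphi_\lm|_{g_\ell}^{4/(n-1)}g_\ell$ satisfy
\[
\lim_{\ell\to\infty}\frac{\Vol(N,g_{\ell,\lm})}{\lm^{m_2}}=\Lambda\,\Vol(M_2,g^{(2)}),
\]
where $\Lambda\in(0,\infty)$ depends only on $m_1$ and $m_2$.
\end{itemize}
\end{Thm}

\begin{Rem}
Two conventions of \cite[Theorems 1.1 and 6.5]{SX} are made explicit here. First, points and profiles converge along subsequences, as in the proof given there. Second, the length which tends to infinity is the one in the fixed metric. It cannot be the length in $\ell^2g^{(1)}$, which stays bounded whenever the volume does (Lemma \ref{apriori}). The separate study of the two-torus by ODE methods in \cite[Section 7]{SX} is not our subject.
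\end{Rem}

The proof in \cite{SX} works with a strongly indefinite action on $W^{1/2,2}$. It requires Sobolev embeddings that are uniform in $\ell$, a reduction to the positive spectral subspace, a mountain pass, and quantitative estimates for projecting almost critical points onto a Nehari manifold. The Euclidean problem is solved separately by concentration-compactness, and vanishing and splitting arguments then give the profile. Bartsch and Xu \cite{BX}, also working with the indefinite action, later proved exponential decay and located $\xi_0$ in terms of curvature. We recover the decay but do not address the location. Blow-up for a fixed product metric, a different question, is treated in \cite{WX}.

None of the tools just listed is used below. We argue as follows.
\begin{itemize}
\item We obtain a least energy solution by directly minimizing a quotient. Any test spinor then bounds the energy from above, whether or not it is almost a solution.
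\item We rescale at a maximum point. The limit is a Euclidean solution whose energy is at most the limiting energy. Since Euclidean solutions can in turn be used as test spinors, equality holds and no energy is lost.
\item One elementary inequality, Lemma \ref{key}, gives the invertibility of the linear operator, the non-vanishing of the limit and the exponential decay.
\end{itemize}

The ingredients have well-known origins. The quotient and its subcritical minimization are adapted from Ammann's treatment of the massless Dirac operator \cite[Section 2]{Ammann}, which builds on Lott \cite{Lott}. This is a form of the dual variational method, which was applied to concentration problems by \'Avila and Yang \cite{AY} and by Ev\'equoz \cite{Evequoz}. Rescaling at a maximum point and comparing least energy levels follows Gidas and Spruck \cite{GS} and Ni and Takagi \cite{NT}. The cancellation behind Lemma \ref{key} is the one that produces the spectral gap in \cite{SX}. The exponential weight is Agmon's \cite{Agmon}; see \cite{Yafaev} for first order systems. Our contribution is the way these ideas are combined. No lemma of \cite{SX} or \cite{BX} is assumed.

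\section{The framework}\label{sec:setting}

\subsection{The Dirac operator on a product}

Let $(M,g)$ be a closed connected spin manifold of dimension $m\ge2$. If $m$ is even, let $\tilde\mbs(M)$ be the spinor bundle, $\tilde D_g$ the Dirac operator and $\om$ the chirality operator. If $m$ is odd, put
\[
\tilde\mbs(M)=\mbs(M)\oplus\mbs(M),\qquad \tilde D_g=D_g\oplus(-D_g),\qquad \om(\psi_1,\psi_2)=i(\psi_2,-\psi_1),
\]
and let vectors act with opposite signs on the two summands. We write $D=\tilde D_g$, and $(\cdot,\cdot)$ is the real part of the Hermitian product. In both cases $D$ is elliptic and formally self-adjoint, and
\begin{equation}\label{rules}
\om=\om^*=\om^{-1},\quad D\om=-\om D,\quad D(f\psi)=fD\psi+\nabla f\cdot\psi,\quad |X\cdot\psi|=|X||\psi|.
\end{equation}
Multiplication by a unit vector interchanges the $\pm1$ eigenspaces of $\om$, so both are non-zero.

We recall two standard formulas. On $N=M_1\times M_2$ with a product metric, $\mbs(N)=\tilde\mbs(M_1)\otimes\mbs(M_2)$ and
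\[
D^N(\Psi\otimes\varphi)=\tilde D\Psi\otimes\varphi+\om\Psi\otimes D^{M_2}\varphi
\]
(see \cite{Bar}). For smooth $f>0$ there is a fiberwise isometry $F:\tilde\mbs(M,g)\to\tilde\mbs(M,f^2g)$, commuting with $\om$, such that
\[
\tilde D_{f^2g}F\big(f^{-\frac{m-1}2}\psi\big)=F\big(f^{-\frac{m+1}2}\tilde D_g\psi\big)
\]
(see \cite{Hitchin}). Fix a smooth function $\theta>0$ on $M_1$, and take $f=\ell\theta$ and $\vr=1/\ell$. By these formulas, $F(\theta^{-(m_1-1)/2}\psi)\otimes\varphi_\lm$ solves \eqref{SY} for the metric $\ell^2\theta^2g^{(1)}\oplus g^{(2)}$ if and only if
\begin{equation}\label{theta}
\vr\tilde D_{g^{(1)}}\psi+\lm\theta\,\om\psi=\theta^{m_1-\frac{m_1-1}2n^*}|\psi|^{n^*-2}\psi\quad\text{on }M_1.
\end{equation}
Eq.~\eqref{reduced} corresponds to $\theta\equiv1$.

\subsection{The model problem}

Following \cite{SX}, we treat the more general equation
\begin{equation}\label{model}
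A_\vr\psi:=\vr D\psi+a\,\om\psi=b|\psi|^{p-2}\psi\quad\text{on }M,
\end{equation}
where $a,b\in C^1(M)$ are positive and $2<p<\frac{2m}{m-1}$. The upper bound on $p$ is equivalent to
\begin{equation}\label{sub}
m(p-2)<p .
\end{equation}
Put $q=p/(p-1)$ and $d\mu_\vr=\vr^{-m}d\vol_g$. Condition \eqref{sub} says that $\frac1q-\frac1m<\frac1p$, so the embedding $W^{1,q}\hookrightarrow L^p$ is compact on $M$. By density, $\int(D\chi,\eta)=\int(\chi,D\eta)$ for all $\chi,\eta\in W^{1,q}$. The letters $c,C$ denote positive constants independent of $\vr$.

Besides the Sobolev embeddings, we use the following linear facts, for $1<s<\infty$ and $0<\sigma<1$ (see \cite[Chapter 13]{Taylor} and \cite[Chapter V]{Stein}).
\begin{itemize}
\item[(E1)] $D:W^{1,s}\to L^s$ is Fredholm of index zero. On an open set where $D\psi$ is locally in $L^s$ (resp.\ $C^{k,\sigma}$), the spinor $\psi$ is locally in $W^{1,s}$ (resp.\ $C^{k+1,\sigma}$).
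\item[(E2)] For a first order elliptic system $\mathcal D$ with smooth coefficients and balls $B'\Subset B$ in $\R^m$, one has $\|u\|_{W^{1,s}(B')}\le C(\|\mathcal Du\|_{L^s(B)}+\|u\|_{L^s(B)})$. The constant depends on $\mathcal D$ only through its ellipticity constant and the $C^1$ norms of its coefficients.
\item[(E3)] For $\nu>0$, $(-\Delta+\nu^2)^{-1}$ maps $L^s(\R^m)$ into $W^{2,s}(\R^m)$.
\end{itemize}

\begin{Lem}\label{key}
For every $\vr>0$ and $\chi\in W^{1,q}$,
\begin{equation}\label{keyineq}
\int_Ma|\chi|^2\,d\mu_\vr=\int_M(A_\vr\chi,\om\chi)\,d\mu_\vr\le\int_M|A_\vr\chi|\,|\chi|\,d\mu_\vr .
\end{equation}
Moreover, $A_\vr:W^{1,q}\to L^q$ is an isomorphism.
\end{Lem}

\begin{proof}
By \eqref{rules}, $\int(D\chi,\om\chi)=\int(\chi,D\om\chi)=-\int(\om\chi,D\chi)$. So this integral vanishes, and \eqref{keyineq} follows. In particular $A_\vr$ is injective. It has index zero, being a compact perturbation of $\vr D$.
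\end{proof}

\subsection{Rescaled coordinates}

Fix $r_0>0$ with $4r_0$ less than the injectivity radius. Let $V$ be the model fiber of $\tilde\mbs(M)$, and let $D_0=\sum_j\gamma_j\partial_j$ be the operator $\tilde D$ of Euclidean space, acting on $V$-valued functions. We write $B_R$ for the ball of radius $R$ about $0\in\R^m$.

Given $\xi\in M$, choose oriented normal coordinates at $\xi$, with metric matrix $G$. Applying $G^{-1/2}$ to the coordinate frame gives an orthonormal frame, which we lift to the spin structure. This is the Bourguignon--Gauduchon trivialization \cite{BG,AGHM}; in it the fiber metric and $\om$ are constant. For $r>0$ put
\[
\Theta_{\xi,r}(x)=\exp_\xi(rx),\qquad T_{\xi,r}\psi=\psi\circ\Theta_{\xi,r}:B_{3r_0/r}\to V,
\]
where $\psi$ is read in this trivialization. Then $T_{\xi,r}(rD\psi)=D_{\xi,r}T_{\xi,r}\psi$, with
\begin{equation}\label{chart}
D_{\xi,r}=\sum_{j=1}^mc_j(rx)\partial_j+r\,c_0(rx),\qquad \Theta_{\xi,r}^*(d\mu_r)=v(rx)\,dx .
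\end{equation}
Here $c_j(0)=\gamma_j$ for $j\geq1$, and $v(0)=1$. By compactness, $c_0,\dots,c_m$, $v$ and $1/v$ are bounded on $B_{3r_0}$ with all their derivatives, uniformly in $\xi$ and in the choice of coordinates. Thus, as $r\to0$, the coefficients of $D_{\xi,r}$ tend to those of $D_0$ in $C^1_{loc}(\R^m)$ and $v(rx)\to1$ locally uniformly. Both limits are uniform in $\xi$.

\begin{Lem}\label{local}
Given $L,R\ge1$, there are $r_1,C>0$ with the following property. If $0<r\le r_1$ and $\psi\in C^1$ satisfies $r|D\psi|\le L|\psi|$ on $M$, then for every $\xi\in M$
\begin{equation}\label{holder}
\|T_{\xi,r}\psi\|_{C^{0,1/2}(B_R)}\le C\|T_{\xi,r}\psi\|_{L^2(B_{2R})}
\end{equation}
and
\begin{equation}\label{mean}
|\psi(\xi)|^s\le C\int_{B_{2r}(\xi)}|\psi|^s\,d\mu_r\qquad\text{for }s\in\{2,p\}.
\end{equation}
\end{Lem}

\begin{proof}
The function $u=T_{\xi,r}\psi$ satisfies $|D_{\xi,r}u|\le L|u|$. By (E2), $\|u\|_{W^{1,s}(B')}\le C\|u\|_{L^s(B)}$ for $B'\Subset B\subset B_{2R}$, uniformly in $\xi$ and in small $r$. Alternate this estimate with the Sobolev embedding on finitely many shrinking balls, going from $s=2$ to $s=2m$. Since $W^{1,2m}\subset C^{0,1/2}$, we get \eqref{holder}. The case $R=1$ and H\"older's inequality give \eqref{mean}.
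\end{proof}

\section{Existence of least energy solutions}

For $\psi\in W^{1,q}$ define
\[
P_\vr(\psi)=\int_Mb^{1-q}|A_\vr\psi|^q\,d\mu_\vr,\qquad
Q_\vr(\psi)=\int_M(A_\vr\psi,\psi)\,d\mu_\vr,\qquad
J_\vr(\psi)=\frac{P_\vr(\psi)^{2/q}}{Q_\vr(\psi)},
\]
where $J_\vr$ is considered on the set $\{Q_\vr>0\}$. We call $\int_Mb|\psi|^p\,d\mu_\vr$ the \emph{energy} of a solution $\psi$ of \eqref{model}. It is $\frac{2p}{p-2}$ times the action used in \cite{SX}. A non-trivial solution with energy $E$ has $P_\vr(\psi)=Q_\vr(\psi)=E$, and so
\begin{equation}\label{JE}
J_\vr(\psi)=E^{1-2/p}.
\end{equation}

\begin{Prop}\label{exist}
For every $\vr>0$, Eq.~\eqref{model} has a non-trivial solution of least energy $E_\vr$, and $E_\vr^{1-2/p}=\min J_\vr$. Every solution $\psi\in L^p$ is of class $C^1$. If $a$ and $b$ are smooth, then $\psi$ is smooth outside its zero set.
\end{Prop}

\begin{proof}
By Lemma \ref{key}, $P_\vr^{1/q}$ is an equivalent norm on the reflexive space $W^{1,q}$. The form $Q_\vr$ is weakly sequentially continuous, because $W^{1,q}\hookrightarrow L^p$ is compact. By \eqref{keyineq}, it is positive at any $\chi\neq0$ with $\om\chi=\chi$. Hence $Q_\vr$ attains a positive maximum on $\{P_\vr\le1\}$, and a maximizer $\psi$ minimizes $J_\vr$.

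Since $q\ne2$, we can multiply $\psi$ by a constant so that $P_\vr(\psi)=Q_\vr(\psi)$. Differentiating $\log J_\vr$ at $\psi$ gives
\[
\int_M\big(b^{1-q}|A_\vr\psi|^{q-2}A_\vr\psi-\psi,\;A_\vr\eta\big)\,d\mu_\vr=0\qquad\text{for all }\eta\in W^{1,q}.
\]
As $A_\vr$ maps onto $L^q$, we have $\psi=b^{1-q}|A_\vr\psi|^{q-2}A_\vr\psi$. Solving for $A_\vr\psi$, with $(p-1)(q-1)=1$, gives \eqref{model}. By \eqref{JE}, this solution has least energy.

Now let $\psi\in L^s$ be a solution, with $s\ge p$. By (E1), $\psi\in W^{1,s/(p-1)}$. The Sobolev embedding then either gives all finite exponents, or lowers $1/s$ by $\frac1m-\frac{p-2}s\ge\frac1m-\frac{p-2}p>0$. After finitely many steps $\psi\in W^{1,s}$ for all $s<\infty$. So $D\psi$ is H\"older continuous, and the remaining claims follow from (E1).
\end{proof}

\section{The Euclidean problem: bubbles as test spinors}

For $\xi\in M$, a \emph{bubble at $\xi$} is a non-zero solution $z\in W^{1/2,2}(\R^m,V)$ of
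\begin{equation}\label{limit}
A^\xi z:=D_0z+a(\xi)\om z=b(\xi)|z|^{p-2}z .
\end{equation}
Its energy is $b(\xi)\int|z|^p\,dx$, which is finite because $W^{1/2,2}\subset L^p$. Put
\[
\Lambda=\inf\Big\{\int_{\R^m}|Z|^p\,dx:\ 0\ne Z\in W^{1/2,2},\ \ D_0Z+\om Z=|Z|^{p-2}Z\Big\}.
\]
In the notation of \cite{SX}, $\Lambda=\frac{2p}{p-2}\gamma(1,1)$. We do not yet know that bubbles exist, so for now $\Lambda\in[0,\infty]$, with $\inf\emptyset=\infty$.

The substitution $z(x)=(a(\xi)/b(\xi))^{1/(p-2)}Z(a(\xi)x)$ is a bijection from the solutions $Z$ above to the bubbles at $\xi$. It shows that
\begin{equation}\label{scaling}
\inf\{\text{energies of bubbles at }\xi\}=\al(\xi)\Lambda,\qquad \al:=a^{\frac p{p-2}-m}\,b^{-\frac2{p-2}} .
\end{equation}
Write $\al_{\min}=\min_M\al$.

\begin{Lem}\label{upper}
The number $\bar E=\limsup_{\vr\to0}E_\vr$ is finite, and $\bar E\le\al_{\min}\Lambda$.
\end{Lem}

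\begin{proof}
Fix $\xi\in M$ and $u\in C_c^\infty(\R^m,V)$ with $\int(A^\xi u,u)\,dx>0$. Any $u\neq0$ with $\om u=u$ has this property, since then $\om D_0u=-D_0u$ and so $(D_0u,u)=0$. For small $\vr$, extend $u_\vr=T_{\xi,\vr}^{-1}u$ by zero to $M$. By \eqref{chart}, $T_{\xi,\vr}(A_\vr u_\vr)\to A^\xi u$ uniformly, with supports in a fixed compact set. Since $E_\vr^{1-2/p}\le J_\vr(u_\vr)$, we obtain
\begin{equation}\label{test}
\bar E^{1-2/p}\le\frac{\big(\int b(\xi)^{1-q}|A^\xi u|^q\,dx\big)^{2/q}}{\int(A^\xi u,u)\,dx}.
\end{equation}
In particular $\bar E<\infty$. Both integrals are continuous on $W^{1,q}(\R^m)\subset L^p(\R^m)$. By density, \eqref{test} holds for every $u\in W^{1,q}(\R^m)$ for which the denominator is positive.

Let $z$ be a bubble at $\xi$. Then $A^\xi z\in L^q$ and $(A^\xi)^2=-\Delta+a(\xi)^2$. Hence, by (E3),
\[
z=A^\xi\big(-\Delta+a(\xi)^2\big)^{-1}A^\xi z\in W^{1,q}(\R^m).
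\]
Taking $u=z$ in \eqref{test} gives $\bar E\le b(\xi)\int|z|^p\,dx$, as in \eqref{JE}. Now take the infimum over $z$ and $\xi$, and use \eqref{scaling}.
\end{proof}

\section{Bubbling at a maximum point}

\begin{Lem}\label{apriori}
Given $E^*>0$, there are $\vr_0,c,C>0$ such that, for $\vr<\vr_0$, every non-trivial solution $\psi$ of \eqref{model} with energy at most $E^*$ satisfies
\[
c\le\max_M|\psi|\le C,\qquad\int_M|\psi|^2\,d\mu_\vr\le C,\qquad \vr|D\psi|\le C|\psi| .
\]
\end{Lem}

\begin{proof}
Let $K=\max|\psi|$. By Lemma \ref{key},
\[
\int_Ma|\psi|^2\,d\mu_\vr\le\int_Mb|\psi|^p\,d\mu_\vr\le K^{p-2}\max_M(b/a)\int_Ma|\psi|^2\,d\mu_\vr .
\]
This gives the $L^2$ bound and $K\ge c$. The equation then yields
\[
\vr|D\psi|\le(a+bK^{p-2})|\psi|\le LK^{p-2}|\psi|,
\]
where $L$ depends only on $a$ and $b$. So for small $\vr$ we may apply \eqref{mean} at a maximum point, with $r=\vr K^{2-p}\le C\vr$. We get
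\[
K^p\le C\,(\vr/r)^m\int_M|\psi|^p\,d\mu_\vr\le CK^{m(p-2)} .
\]
By \eqref{sub}, $K\le C$. Therefore $\vr|D\psi|\le C|\psi|$.
\end{proof}

From now on, $\psi_\vr$ is any least energy solution of \eqref{model} and $\xi_\vr$ is any maximum point of $|\psi_\vr|$. Since $\bar E<\infty$, Lemma \ref{apriori} applies to $\psi_\vr$ for small $\vr$. Hence so does Lemma \ref{local}, with $r=\vr$. Along a sequence $\vr_k\to0$ we abbreviate $\psi_{\vr_k}$, $\xi_{\vr_k}$, $\mu_{\vr_k}$ and $T_{\xi_k,\vr_k}$ to $\psi_k$, $\xi_k$, $\mu_k$ and $T_k$.

\begin{Prop}\label{blowup}
We have $0<\Lambda<\infty$ and $\lim_{\vr\to0}E_\vr=\al_{\min}\Lambda$. Every sequence $\vr_k\to0$ has a subsequence along which $\xi_k\to\xi_0$ and $T_k\psi_k\to z_0$ locally uniformly. Here $\al(\xi_0)=\al_{\min}$, and $z_0\in W^{1,2}(\R^m,V)$ is a bubble at $\xi_0$ with energy $\al_{\min}\Lambda$.
\end{Prop}

\begin{proof}
By Lemma \ref{apriori} and \eqref{holder}, the functions $T_k\psi_k$ are eventually bounded in $C^{0,1/2}(B_R)$, for each $R$. By the Arzel\`a--Ascoli theorem we may assume that $\xi_k\to\xi_0$ and $T_k\psi_k\to z_0$ locally uniformly. By \eqref{chart}, $z_0$ solves \eqref{limit} with $\xi=\xi_0$ in the sense of distributions, and for each $R$
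\begin{equation}\label{ball}
\int_{B_{R\vr_k}(\xi_k)}b|\psi_k|^p\,d\mu_k\longrightarrow b(\xi_0)\int_{B_R}|z_0|^p\,dx .
\end{equation}
The bounds of Lemma \ref{apriori} pass to the limit, so $|z_0(0)|\ge c$ and $z_0\in L^2\cap L^\infty$. The equation gives $D_0z_0\in L^2$, and Plancherel's theorem gives $z_0\in W^{1,2}$. Thus $z_0$ is a bubble at $\xi_0$. Combining \eqref{scaling}, \eqref{ball} and Lemma \ref{upper},
\[
\al_{\min}\Lambda\le\al(\xi_0)\Lambda\le b(\xi_0)\int_{\R^m}|z_0|^p\,dx\le\liminf_{k\to\infty}E_{\vr_k}\le\bar E\le\al_{\min}\Lambda .
\]
So all these numbers are equal. The integral is finite and positive, hence $0<\Lambda<\infty$ and $\al(\xi_0)=\al_{\min}$. Since the original sequence was arbitrary, $E_\vr\to\al_{\min}\Lambda$.
\end{proof}

\section{Decay and profiles of the solutions}

Let $\de=\frac13\min_Ma$ and $\rho_\vr=\dist(\cdot,\xi_\vr)/\vr$.

\begin{Lem}\label{decay}
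For all small $\vr$, we have $|\psi_\vr|\le Ce^{-\de\rho_\vr}$ on $M$.
\end{Lem}

\begin{proof}
We first claim that there is $R_0$ such that, for all small $\vr$,
\begin{equation}\label{small}
b|\psi_\vr|^{p-2}\le\de\quad\text{on }\{\rho_\vr\ge R_0\}.
\end{equation}
If not, there are $\vr_k\to0$ and points $y_k$ with $\rho_{\vr_k}(y_k)\to\infty$ and $|\psi_k(y_k)|\ge c$. Pass to a subsequence as in Proposition \ref{blowup}. By \eqref{mean}, the ball $B_{2\vr_k}(y_k)$ carries energy at least $c'>0$. For fixed $R$ and large $k$ this ball is disjoint from $B_{R\vr_k}(\xi_k)$. So \eqref{ball} gives
\[
\al_{\min}\Lambda\ge c'+b(\xi_0)\int_{B_R}|z_0|^p\,dx .
\]
As $R\to\infty$ the right side tends to $c'+\al_{\min}\Lambda$. This contradiction proves \eqref{small}.

The spinor $\chi=e^{\de\rho_\vr}\psi_\vr$ is Lipschitz, and $\vr|\nabla\rho_\vr|\le1$ almost everywhere. By \eqref{rules} and \eqref{model}, $|A_\vr\chi|\le(b|\psi_\vr|^{p-2}+\de)|\chi|$. Lemma \ref{key} and \eqref{small} now give
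\[
3\de\int_M|\chi|^2\,d\mu_\vr\le\int_M\big(b|\psi_\vr|^{p-2}+\de\big)|\chi|^2\,d\mu_\vr\le2\de\int_M|\chi|^2\,d\mu_\vr+e^{2\de R_0}E_\vr .
\]
Hence $\int_M|\chi|^2\,d\mu_\vr\le C$. For $y\in M$ we have $\rho_\vr\ge\rho_\vr(y)-2$ on $B_{2\vr}(y)$. So \eqref{mean} with $s=2$ gives $|\psi_\vr(y)|^2\le Ce^{-2\de\rho_\vr(y)}$.
\end{proof}

The operator $A_\vr$ is self-adjoint on $L^2$ with domain $W^{1,2}$. As in \cite{SX}, we measure the remainder in the norm on $W^{1/2,2}$ given by $\|w\|_\vr=\big\||A_\vr|^{1/2}w\big\|_{L^2(\mu_\vr)}$. We need only one property of this norm, which follows from the Cauchy--Schwarz inequality:
\begin{equation}\label{CS}
\|w\|_\vr^2=\int_M(|A_\vr|w,w)\,d\mu_\vr\le\|A_\vr w\|_{L^2(\mu_\vr)}\|w\|_{L^2(\mu_\vr)}\qquad\text{for }w\in W^{1,2}.
\end{equation}

\begin{Prop}\label{profile}
Take a subsequence and limits $\xi_0,z_0$ as in Proposition \ref{blowup}. Let $\beta\in C^\infty(M)$ satisfy $\beta\equiv1$ on $B_{r_0}(\xi_0)$ and $\supp\beta\subset B_{2r_0}(\xi_0)$. Then
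\[
\psi_k=\beta\,T_k^{-1}z_0+w_k\qquad\text{with }\ \|w_k\|_{\vr_k}\to0 .
\]
\end{Prop}

\begin{proof}
For large $k$ we have $\supp\beta\subset B_{3r_0}(\xi_k)$, so $\zeta_k=\beta\,T_k^{-1}z_0$ is a well-defined $W^{1,2}$ spinor on $M$. By Lemma \ref{decay}, $|z_0(x)|\le Ce^{-\de|x|}$ and $|T_kw_k(x)|\le Ce^{-\de|x|}$. Also $T_kw_k\to0$ pointwise. By dominated convergence, $\int_{B_{3r_0}(\xi_k)}|w_k|^2\,d\mu_k\to0$. The rest of $M$ contributes at most $C\vr_k^{-m}e^{-6\de r_0/\vr_k}$. Hence $\|w_k\|_{L^2(\mu_k)}\to0$.

On the other hand, $|A_{\vr_k}\psi_k|\le C|\psi_k|$, and \eqref{chart} gives $|T_k(A_{\vr_k}\zeta_k)|\le C(|\nabla z_0|+|z_0|)$. So $\|A_{\vr_k}w_k\|_{L^2(\mu_k)}$ is bounded, and \eqref{CS} completes the proof.
\end{proof}

We return to the product. Eq.~\eqref{theta} is \eqref{model} on $M=M_1$ with
\[
m=m_1,\qquad p=n^*<\frac{2m_1}{m_1-1},\qquad a=\lm\theta,\qquad b=\theta^{m_1-\frac{m_1-1}2n^*}=\theta^{\frac{m_2}{n-1}} .
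\]
Here $\frac p{p-2}=n$ and $\frac2{p-2}=n-1$. Therefore $\al=(\lm\theta)^{m_2}\theta^{-m_2}\equiv\lm^{m_2}$ and $\Lambda=2n\,\gamma(1,1)$. Propositions \ref{exist}, \ref{blowup} and \ref{profile}, together with Lemmas \ref{apriori} and \ref{decay}, give the following statement, which contains \cite[Theorem 6.5]{SX}.

\begin{Thm}\label{precise}
For every $\vr>0$, Eq.~\eqref{theta} has a non-trivial solution $\psi_\vr$ of least energy. It is $C^1$ on $M_1$ and smooth on $M_1\setminus\psi_\vr^{-1}(0)$. For any choice of such solutions, and of maximum points $\xi_\vr$ of $|\psi_\vr|$, the following hold.
\begin{itemize}
\item[$(1)$] For small $\vr$, $|\psi_\vr(\xi_\vr)|\ge c$ and $|\psi_\vr|\le C\exp\big(-\de\dist(\cdot,\xi_\vr)/\vr\big)$ on $M_1$.
\item[$(2)$] Every sequence $\vr\to0$ has a subsequence along which $\xi_\vr\to\xi_0$ and
\[
\psi_\vr=\beta\,T_{\xi_\vr,\vr}^{-1}z_0+w_\vr,\qquad\|w_\vr\|_\vr\to0 .
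\]
Here $\beta$ is a cut-off function as in Proposition \ref{profile}, and $z_0$ is a non-trivial least energy solution of
\[
D_0z+\lm\theta(\xi_0)\,\om z=\theta(\xi_0)^{m_1-\frac{m_1-1}2n^*}|z|^{n^*-2}z\quad\text{on }\R^{m_1}.
\]
\item[$(3)$] $\displaystyle\lim_{\vr\to0}\frac1{\vr^{m_1}}\int_{M_1}\theta^{m_1-\frac{m_1-1}2n^*}|\psi_\vr|^{n^*}d\vol_{g^{(1)}}=\lm^{m_2}\Lambda=2n\,\lm^{m_2}\gamma(1,1)$.
\end{itemize}
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta\equiv1$, $\vr=1/\ell$ and $\Psi_\ell=F(\psi_\vr)$. Then $\Psi_\ell$ solves \eqref{reduced}, and $|\Psi_\ell|_{\ell^2g^{(1)}}=|\psi_\vr|$. For large $\ell$, Theorem \ref{precise}\,(1) gives
\[
|\Psi_\ell(\xi_\ell)|_{g^{(1)}}\ge c\,\ell^{\frac{m_1-1}2},\qquad
|\Psi_\ell|_{g^{(1)}}\le C\ell^{\frac{m_1-1}2}e^{-\de\ell\dist(\cdot,\xi_\ell)} .
\]
Since $m_1\ge2$ and $M_1$ is compact, this proves (1). The length of $\Psi_\ell\otimes\varphi_\lm$ is continuous, so $g_{\ell,\lm}$ is a generalized metric. By Theorem \ref{precise}\,(3),
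\[
\Vol(N,g_{\ell,\lm})=\Vol(M_2,g^{(2)})\;\ell^{m_1}\!\int_{M_1}|\psi_\vr|^{n^*}d\vol_{g^{(1)}}\longrightarrow\lm^{m_2}\Lambda\,\Vol(M_2,g^{(2)}).
\]
By its definition, $\Lambda$ depends only on $m_1$ and $n^*$. This proves (2).
\end{proof}

\end{document}
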